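\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hmargin=22mm,vmargin=25mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Improving discrepancy by a greedy rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Vershynin proved that an iid sample on the line can be brought within Kolmogorov distance $2/m$ of its distribution by replacing $O(m)$ points on average. We give a short elementary proof, based on a single rule: keep each point unless it overfills an interval.
\end{abstract}

\maketitle

\section{Main results}

Fix a cumulative distribution function $F$ on $\R$. The discrepancy of points $x_1,\dots,x_n$ is
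\[
D_n(x_1,\dots,x_n)=\sup_{x\in\R}\left|\frac{\#\{i: x_i\le x\}}{n}-F(x)\right|.
\]
For an iid sample from a continuous $F$, it is typically of order $1/\sqrt n$. Smirnov and Vershynin \cite{SV} showed that a few replacements make it much smaller. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Improving discrepancy]\label{main}
Let $X_1,\dots,X_n$ be iid with an arbitrary distribution function $F$, and let $m\in(0,n]$. There is a randomized algorithm, with access to $F$, whose output $\tilde X_1,\dots,\tilde X_n$ satisfies
\[
D_n(\tilde X_1,\dots,\tilde X_n)\le\frac2m\quad\text{always},
\qquad\text{and}\qquad
\E\,\#\{i:\tilde X_i\ne X_i\}\le 2m.
\]
\end{theorem}

This is the main theorem of \cite{SV}, with $2m$ in place of $Cm$ for an unspecified constant $C$. The expectation accounts for the randomness of the sample and of the algorithm. By the lower bound in \cite{SV}, the trade-off is optimal up to constants for the uniform distribution when $m\gg\sqrt n$. Our algorithm runs in time $O(n\ln n)$, compared with $O(n\ln n\ln m)$ in \cite{SV}; see \S\,\ref{complexity}.

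\begin{remark}[Comparison with the original proof]
The proof in \cite{SV} resamples points recursively on dyadic intervals and couples this procedure with a second, nonterminating one. It then applies the Dvoretzky--Kiefer--Wolfowitz inequality on each interval and sums over scales in two regimes. The proof below needs no recursion, concentration inequality or variance estimate. One comparison of binomial coefficients gives
\begin{equation}\label{each}
\PP\{\tilde X_{j+1}\ne X_{j+1}\}\le 2\,(j/n)^{\lfloor n/m\rfloor},
\qquad j=0,\dots,n-1,
\end{equation}
and these bounds add up to at most $2m$.
\end{remark}

\begin{remark}[Online decisions]
The algorithm decides whether to keep $X_j$ before it sees $X_{j+1}$, and never reverses a decision. Only the new positions of the rejected points are chosen at the end. Randomization is needed only when $F$ has atoms.
\end{remark}

\begin{remark}[Other work]
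Improving a sample by deleting points was studied in \cite{DFGR,BS}, and Theorem~\ref{main} was extended to $\R^d$ in \cite{SV-sets}. These bounds carry logarithmic factors. Rules that reject a step when it would violate a constraint appear in \cite{SV-thin,SV-fisher}, where they are analyzed through stationary distributions.

The closest short argument we know is due to Lei \cite[\S\,1.2]{Lei}, who proves a bound without logarithms for a related problem: aligning two random samples on the line by deletions. Lei sorts the pooled sample, runs the reflected walk of \cite{SV-fisher} on the labels, and combines a second moment identity with a negative correlation inequality. We instead take the points in their order of arrival, and use the fact that the first $j$ of them have density only $j/n$ relative to the target.

Two of our ingredients are classical. Merging overlapping tight constraints, as in Lemma~\ref{correct}, is a standard device in matching and matroid theory; see \cite{Edmonds}. Splitting according to the last crossing of a line, as in Lemma~\ref{tail}, is a standard route to exact formulas for one-sided Kolmogorov--Smirnov statistics; compare \cite{BT,Dempster}. Both lemmas are proved in full below.
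\end{remark}

\section{Proof of Theorem \ref{main}}

After passing to the uniform distribution, we state the algorithm, check that its output has small discrepancy, and bound the probability that it rejects a given point. The first step is the usual quantile transform, also used in \cite{SV}.

\begin{lemma}\label{uniform}
It is enough to prove Theorem~\ref{main} and \eqref{each} for the uniform distribution on $(0,1)$, with output in $(0,1)$.
\end{lemma}

\begin{proof}
For $u\in(0,1)$ put $Q(u)=\inf\{x:F(x)\ge u\}$, so that
\begin{equation}\label{quantile}
Q(u)\le x\iff u\le F(x).
\end{equation}
If $U$ is uniform, then $Q(U)$ has distribution function $F$, and given $Q(U)=x$, the variable $U$ is uniform on the possibly degenerate interval $[F(x-),F(x)]$. So draw $U_i$ uniformly from $[F(X_i-),F(X_i)]$, independently for each $i$. Then the $U_i$ are iid uniform, and $X_i=Q(U_i)$ almost surely. (On the null event $U_i\in\{0,1\}$, reset $U_i=1/2$.)

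Apply the uniform case to obtain $\tilde U_1,\dots,\tilde U_n$, and output $\tilde X_i=Q(\tilde U_i)$. Almost surely, $\tilde X_i=X_i$ whenever $\tilde U_i=U_i$. By \eqref{quantile}, we have $\#\{i:\tilde X_i\le x\}=\#\{i:\tilde U_i\le F(x)\}$ for every $x$, so the discrepancy bound carries over as well.
\end{proof}

From now on, the $X_i$ are uniform on $(0,1)$. Set
\[
a=\lfloor n/m\rfloor\ge1.
\]
Divide $(0,1]$ into the $n$ \emph{cells} $\bigl(\frac{k-1}{n},\frac kn\bigr]$, and let $Y_1,\dots,Y_n$ be their midpoints. A \emph{block} is a nonempty union of consecutive cells. The algorithm accepts points one at a time. At any moment, the \emph{excess} of a block $I$ is
\[
e(I)=\#\{\text{accepted points in }I\}-\#\{\text{cells in }I\},
\]
where points are counted with multiplicity. Call $I$ \emph{full} if $e(I)=2a-1$.

\medskip
\noindent Algorithm 1:
\begin{itemize}
\item Go through the list $X_1,\dots,X_n,Y_1,\dots,Y_n$ in order, accepting each point unless it lies in a full block. Stop once $n$ points have been accepted.
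\smallskip
\item Leave the accepted $X_i$ in place, and replace the rejected $X_i$ by the accepted $Y_k$.
\end{itemize}
\medskip

Excesses start negative and grow in steps of one. Hence a full block stays full, and at all times
\begin{equation}\label{cap}
e(I)\le 2a-1\quad\text{for every block }I.
\end{equation}

\begin{lemma}\label{correct}
On every input, Algorithm 1 accepts $n$ points, and their discrepancy is at most $2a/n\le 2/m$.
\end{lemma}

\begin{proof}
Suppose the list runs out with fewer than $n$ points accepted, so that $e((0,1])<0$. If two full blocks $I,J$ intersect, then their union is full, because \eqref{cap} gives
\[
e(I\cup J)=e(I)+e(J)-e(I\cap J)\ge 2a-1.
\]
So the maximal full blocks are disjoint. Every cell outside them had its midpoint accepted. Thus $(0,1]$ is a disjoint union of blocks of nonnegative excess, a contradiction.

At the end, therefore, $e((0,1])=0$. For $0<k<n$, the blocks $(0,k/n]$ and $(k/n,1]$ then have opposite excesses, and both obey \eqref{cap}. Writing $A(x)$ for the number of accepted points in $(0,x]$, we get $|A(k/n)-k|\le 2a-1$, which also holds for $k=0$ and $k=n$. For $x$ in the $k$th cell, monotonicity of $A$ now yields
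\[
nx-2a\le k-2a\le A(x)\le k-1+2a\le nx+2a.\qedhere
\]
\end{proof}

To count the rejected points, we need one estimate.

\begin{lemma}\label{tail}
Fix any ordering of the cells. Take $j<n$ independent uniform points, and let $N_k$ be the number of them in the first $k$ cells. Then, for every integer $r\ge0$,
\[
p(j,r):=\PP\{N_k\ge k+r\text{ for some }0\le k\le n\}\le (j/n)^r,
\]
with the convention $0^0=1$.
\end{lemma}

\begin{proof}
We may assume $r\le j$, since otherwise $p(j,r)=0$. Split the event according to the largest $k$ with $N_k\ge k+r$. This $k$ satisfies $k\le j-r<n$ and $N_k\le N_{k+1}\le k+r$. Hence a given $k$ is the largest one if and only if exactly $k+r$ points lie in the first $k$ cells and the other $j-r-k$ points have the following property:
\begin{quote}
none lies in the first $k$ cells, and for each $\ell=1,\dots,n-k$, fewer than $\ell$ lie in the next $\ell$ cells.
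\end{quote}
Let $q_k$ be the probability that $j-r-k$ independent uniform points have this property. Then
\[
p(j,r)=\sum_{k=0}^{j-r}\binom{j}{k+r}\Bigl(\frac kn\Bigr)^{k+r}q_k.
\]
Let $r\ge1$. Replacing $(j,r)$ by $(j-1,r-1)$ changes neither $q_k$ nor the range of summation, and
\[
\binom{j}{k+r}\frac kn=\frac jn\cdot\frac{k}{k+r}\binom{j-1}{k+r-1}\le\frac jn\binom{j-1}{k+r-1}.
\]
Comparing the two sums term by term gives $p(j,r)\le (j/n)\,p(j-1,r-1)$. The lemma follows by induction on $r$, the case $r=0$ being trivial.
\end{proof}

Now fix $0\le j<n$ and condition on $X_{j+1}$. Say it lies in the $s$th cell from the left. The points $X_1,\dots,X_j$ are still independent and uniform, and only they can have been accepted before $X_{j+1}$.

If $X_{j+1}$ is rejected, then cell $s$ lies in a block of excess $2a-1$. Cut this block at $s/n$. The excesses of the two parts are integers with sum $2a-1$ (an empty part has excess $0$), so one of them is at least $a$. Thus, for some $k$, at least $k+a$ of the points $X_1,\dots,X_j$ lie in the first $k$ cells of one of the two sequences
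\[
s,\ s-1,\ \dots,\ 1\qquad\text{and}\qquad s+1,\ s+2,\ \dots,\ n.
\]
Extend each sequence to an ordering of all the cells and apply Lemma~\ref{tail} to both. It follows that $X_{j+1}$ is rejected with probability at most $2(j/n)^a$, which proves \eqref{each}. Finally, since $a+1>n/m$,
\[
\E\,\#\{i:\tilde X_i\ne X_i\}\le 2\sum_{j=0}^{n-1}\Bigl(\frac jn\Bigr)^a\le 2n\int_0^1t^a\,dt=\frac{2n}{a+1}<2m.
\]
Together with Lemma~\ref{correct}, this proves Theorem~\ref{main}. \qed

\section{Complexity of Algorithm 1}\label{complexity}

We charge unit cost for arithmetic, for drawing a uniform variable, and for evaluating $F(x)$, $F(x-)$ or $Q(u)$. The reduction in Lemma~\ref{uniform} then takes linear time.

Place the cells, from left to right, at the leaves of a balanced binary tree. At each node, store the excess of the corresponding block, the largest excess of its initial segments, and the largest excess of its final segments, with empty segments allowed. These three numbers for a union of two adjacent blocks are computed in constant time from those of the two blocks. So the tree is built in time $O(n)$, and is updated in time $O(\ln n)$ when a point is accepted.

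The largest excess of a block containing cell $s$ is the sum of three terms: the excess of cell $s$, the largest excess of a final segment of cells $1,\dots,s-1$, and the largest excess of an initial segment of cells $s+1,\dots,n$. Each of these two ranges is a union of $O(\ln n)$ nodes, so we can test in time $O(\ln n)$ whether a point lies in a full block. The algorithm examines at most $2n$ points, and so runs in time $O(n\ln n)$.

\end{document}
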